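\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}

\title{\textbf{Long-time behavior of arbitrary stochastic linear reaction networks: recurrence classification and exact convergence rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Kang and Jia recently classified the long-time behavior of reducible stochastic linear reaction networks. They left open the rate of non-exponential convergence and the behavior of networks whose deterministic dynamics diverges. We settle both questions, for every network and every initial state. An explicit index $\Theta$ separates the positive recurrent ($\Theta=0$), null recurrent ($0<\Theta\le1$) and transient classes, and a polynomial system gives the absorption and escape probabilities. The law of the process converges in total variation if and only if a condition on the species graph holds. Let $d$ be the largest number of critical classes of species on an accessible path. If $d\ge1$, the total variation distance is asymptotic to $\kappa t^{-2^{1-d}}$ with an explicit constant $\kappa$. If $d=0$, the total variation and $L^1$-Wasserstein distances have the same exponential rate $\lambda$, which is the slowest relaxation rate of a polynomial moment. Outside one resonant case, both distances are of exact order $t^me^{-\lambda t}$ for an integer $m$. An example shows that this last statement is false at resonance.
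\end{abstract}

\section{Introduction}
Stochastic reaction networks describe the copy numbers of chemical species by a continuous-time Markov chain \cite{AK}. A network is linear if no reaction consumes more than one molecule. This class contains the monomolecular networks and the standard models of gene expression. Its means solve a linear equation $\dot z=Az+b$, and it is natural to ask how much of the long-time behavior of the chain can be read from the reactions.

Exponential ergodicity is known under stability or structural hypotheses \cite{GBK,CHX,Xu}, and sufficient conditions for stability and instability extend to asymptotically linear networks \cite{CH}. The most complete result for reducible linear networks is due to Wu, Kang and Jia \cite{WKJ}. Let $\lambda_{\max}$ be the maximal eigenvalue of $A$. They prove convergence when $\lambda_{\max}<0$. They also prove it when $\lambda_{\max}=0$ under two conditions: (C1) the zero eigenvalue is semisimple, and (C2) $b$ is orthogonal to the left nullspace of $A$. In the latter case, convergence is exponential exactly when a regularity condition holds. Otherwise they obtain a lower bound of order $1/t$ and no upper rate. Their exponential rates are optimal for the worst initial state. In all other regimes they show that interior states are not positive recurrent. They pose the subexponential rates and the boundary dynamics as open problems.

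A linear network is a multitype branching process with immigration, and we use several ideas from that theory. The division into subcritical, critical, supercritical and final classes, and the fixed-point equations for extinction, are classical \cite{Sev,AN}; see also \cite{Hau}. The exponents $2^{1-d}$ for the survival probability of decomposable critical processes go back to Savin and Chistyakov \cite{SC}, Ogura \cite{Og}, and Foster and Ney \cite{FN}. Thus Lemma~\ref{lem:q} below is known in substance; we prove it because we need its constants and error term. Rescaled limit laws in the presence of final classes appear in \cite{Pol,Sug}. Stationary laws for processes with immigration are studied in \cite{Kap,Sz}. For one irreducible critical class with immigration, recurrence criteria are given in \cite{Kaw,Adam,LWZ}. Spectral expansions for branching processes originate with Karlin and McGregor \cite{KM}.

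Here we determine the long-time behavior with no hypothesis on the network or the initial state. We classify all states (Theorem~\ref{thm:states}), identify the limit and characterize convergence (Theorem~\ref{thm:limit}), and compute the convergence rate from each initial state (Theorems~\ref{thm:poly} and~\ref{thm:exp}). In particular, (C1) and (C2) are not necessary for convergence, and the non-exponential rate in \cite{WKJ} is exactly $\kappa/t$. The exponential rates come from the classical asymptotic expansion at a stable equilibrium, applied to the backward equation in a convolution algebra of measures. The proofs do not use the results of \cite{WKJ}.

Section~\ref{sec:model} introduces the model, Section~\ref{sec:main} states the results and gives examples, and Sections~\ref{sec:p1}--\ref{sec:p4} contain the proofs. Section~\ref{sec:end} discusses what remains open.

\section{Model}\label{sec:model}
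We write $|x|$ for the $\ell^1$-norm, $x_C$ or $x|_C$ for the restriction of a vector to $C$, and $s^x=\prod_is_i^{x_i}$ with $0^0=1$. The relation $f\asymp g$ means that $f/g$ stays between two positive constants for large $t$. The letters $K,c,\eta$ denote positive constants that may change from line to line.

\subsection{Linear reaction networks}
Let $S_1,\dots,S_N$ be the species. We add a species $S_0$, present in exactly one copy, and rewrite each reaction $\varnothing\to\cdots$ as $S_0\to S_0+\cdots$. The finitely many reactions then all have the form
\[
S_i\xrightarrow{k_{ij}}\nu^{ij}_0S_0+\dots+\nu^{ij}_NS_N,\qquad i=0,\dots,N,
\]
with $k_{ij}>0$ and product vector $\nu_{ij}=(\nu^{ij}_\ell)_\ell$. In state $x$, this reaction fires at rate $k_{ij}x_i$. The state space $E=\{x\in\mathbb N^{N+1}:x_0=1\}$ is identified with $\mathbb N^N$. Put
\[
M_{i\ell}=\sum_jk_{ij}(\nu^{ij}_\ell-\delta_{i\ell}).
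\]
Then $A_{\ell i}=M_{i\ell}$ and $b_\ell=M_{0\ell}$ for $i,\ell\ge1$.

\subsection{Stochastic dynamics}
The chain $X_t$ has bounded jumps and linear rates, so it is non-explosive and has finite moments. We write $p_t(x,y)$ for its transition function, and $p_t=p_t(n,\cdot)$ when the initial state $n\in E$ is fixed. The distances $\|\cdot\|_{\TV}$ and $W_1$ are the total variation distance and the Wasserstein distance for the cost $|x-y|$. They satisfy $\|\cdot\|_{\TV}\le W_1$.

We regard each reaction as replacing a molecule by its offspring. Different molecules then generate independent families. Let $\Pb_i$ be the law of the family of one molecule of $S_i$, and let $F_i(t)$ be the law of $X_t$ under $\Pb_i$. With products of measures understood as convolutions,
\begin{equation}\label{eq:back}
p_t(x,\cdot)=F(t)^x,\qquad \dot F_i=\sum_jk_{ij}\bigl(F^{\nu_{ij}}-F_i\bigr),\qquad \Eb_iX_t^\ell=(e^{tM})_{i\ell}.
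\end{equation}

We use the following standard facts on countable Markov chains \cite{And}. If $x$ leads to $y$, then $p_t(x,y)>0$ for all $t>0$. A state $y$ is recurrent if and only if $\int_0^\infty p_t(y,y)\dd t=\infty$. If $y$ is positive recurrent, then $p_t(x,y)$ tends to the probability of entering the class of $y$ times the stationary probability of $y$. Otherwise $p_t(x,y)\to0$. Absorbing states count as positive recurrent.

\subsection{Classes of species}
Draw an arrow $i\to\ell$ if $i\ne\ell$ and $M_{i\ell}>0$. A \emph{class of species} is a strongly connected component of this graph. A class $C'\ne C$ is \emph{downstream} of $C$, and $C$ is \emph{upstream} of $C'$, if a path leads from $C$ to $C'$. A class is \emph{occupied} in $x$ if $x_C\ne0$. It is \emph{accessible} from $x$ if it is occupied or downstream of an occupied class.

By the Perron--Frobenius theorem \cite{BP}, the block $M_C$ has a simple real eigenvalue $\lambda_C$ that exceeds the real parts of its other eigenvalues. We denote by $u,v>0$ its right and left eigenvectors, normalized by $u\cdot v=1$.

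\begin{definition}
A class $C$ is \emph{conservative} if every reaction with reactant in $C$ has exactly one product molecule in $C$. Any other class is \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $\lambda_C<0$, $\lambda_C=0$ or $\lambda_C>0$. The \emph{depth} $d_C$ is the largest number of critical classes met by a path starting in $C$, counting $C$ itself. We put $d_i=d_C$ for $i\in C$.
\end{definition}

Conservative classes are the final classes of branching theory. They include $\{0\}$ and every species that never reacts. For a conservative class $Z$, the block $M_Z$ is a Markov generator; we take $u=\one$, so that $v$ is its stationary law. The count $L_Z(x)=\sum_{i\in Z}x_i$ never decreases along the process. We write $L(x)=(L_Z(x))_Z$.

A critical class has a reaction with at least two products in the class. Indeed, otherwise $M_C\one\le0$ and $M_C\one\neq0$, which forces $\lambda_C<0$. Hence
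\[
\beta_C=\frac12\sum_{i\in C}v_i\sum_jk_{ij}\Bigl[\Bigl(\sum_{\ell\in C}u_\ell\nu^{ij}_\ell\Bigr)^2-\sum_{\ell\in C}u_\ell^2\nu^{ij}_\ell\Bigr]>0 .
\]
Let $C$ have depth $d\ge1$, and suppose that $C$ and all classes of positive depth downstream of it are critical or subcritical. We define positive constants $c_C=(c_i)_{i\in C}$ recursively, starting downstream. With $f^{(k)}_i=\sum_{\ell\notin C,\,d_\ell=k}M_{i\ell}c_\ell$ for $i\in C$, set
\begin{equation}\label{eq:c}
c_C=\begin{cases}
(-M_C)^{-1}f^{(d)},& C\text{ subcritical},\\
u/\beta_C,& C\text{ critical},\ d=1,\\
\bigl(v\cdot f^{(d-1)}/\beta_C\bigr)^{1/2}u,& C\text{ critical},\ d\ge2.
\end{cases}
\end{equation}

\begin{definition}
A conservative class $Z$ is \emph{tame} if all classes downstream of it are critical or subcritical. Its \emph{index} is
\[
\theta_Z=\begin{cases}0,&Z\text{ tame},\ d_Z=0,\\
\sum_{i\in Z}v_i\sum_{\ell\notin Z,\,d_\ell=1}M_{i\ell}c_\ell,&Z\text{ tame},\ d_Z=1,\\
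\infty,&\text{otherwise}.\end{cases}
\]
For a vector $L=(L_Z)$ of counts with $L_{\{0\}}=1$, put $\Theta(L)=\sum_ZL_Z\theta_Z$, where $0\cdot\infty=0$. Let $\B_L$ be the set of $x\in E$ with $L(x)=L$ in which every occupied non-conservative class is downstream of an occupied conservative class.
\end{definition}

Note that $\theta_Z=0$ exactly when all classes downstream of $Z$ are subcritical.

\section{Long-time behavior of the stochastic dynamics}\label{sec:main}
\subsection{Classification of states}
\begin{theorem}\label{thm:states}
If $\Theta(L)<\infty$, then $\B_L$ is closed and irreducible, and
\[
p_t(x,y)\asymp t^{-\Theta(L)},\qquad x,y\in\B_L .
\]
It is positive recurrent if $\Theta(L)=0$, null recurrent if $0<\Theta(L)\le1$, and transient if $\Theta(L)>1$. Every state outside these sets is transient.
\end{theorem}
\begin{proof}See Section~\ref{sec:p1}.\end{proof}

\begin{example}
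Consider a switching gene whose product branches critically:
\[
G_{\rm off}\xrightarrow{k_{\rm on}}G_{\rm on}\xrightarrow{k_{\rm off}}G_{\rm off},\qquad G_{\rm on}\xrightarrow{k}G_{\rm on}+P,\qquad P\xrightarrow{r}2P,\qquad P\xrightarrow{r}\varnothing .
\]
The gene states form a conservative class with $\theta=kk_{\rm on}/(r(k_{\rm on}+k_{\rm off}))$. With $g\ge1$ gene copies, the chain is null recurrent if $g\theta\le1$ and transient otherwise. With no gene copy it is absorbed at zero. So one network can have classes of all three kinds.
\end{example}

\subsection{Absorption, escape and convergence}
Given $\xi=(\xi_Z)$ with entries in $[0,1]$, let $h(\xi)$ be the minimal non-negative solution of
\begin{equation}\label{eq:h}
h_i=\xi_Z\quad(i\in Z,\ Z\text{ conservative}),\qquad \sum_jk_{ij}(h^{\nu_{ij}}-h_i)=0\quad(\text{all other }i).
\end{equation}
We show below that $h(\xi)^n=\sum_Lw_n(L)\xi^L$ with coefficients $w_n(L)\ge0$. When $\Theta(L)=0$, let $\pi_L$ be the stationary distribution on $\B_L$.

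\begin{theorem}\label{thm:limit}
Fix $n\in E$.
\begin{itemize}
\item[(i)] If $\Theta(L)<\infty$, the process enters $\B_L$ with probability $w_n(L)$. Moreover,
\[
\Pb_n(|X_t|\to\infty)=1-\sum_{\Theta(L)\le1}w_n(L),\qquad \lim_{t\to\infty}p_t(y)=\pi_n(y):=\sum_{\Theta(L)=0}w_n(L)\pi_L(y).
\]
\item[(ii)] The laws $p_t$ converge in total variation if and only if they are tight, and this holds if and only if
\begin{itemize}
\item[(T)] no supercritical class is accessible from $n$, and every class downstream of an accessible conservative class is subcritical.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}See Section~\ref{sec:p2}.\end{proof}

Under (T), the speed of convergence depends on $d(n)=\max\{d_i:n_i>0\}$.

\subsection{Polynomial convergence}
\begin{theorem}\label{thm:poly}
Assume (T) and $d=d(n)\ge1$. Then
\[
\lim_{t\to\infty}t^{2^{1-d}}\,\|p_t-\pi_n\|_{\TV}=\kappa:=\sum_{i:\,n_i>0,\ d_i=d}n_ic_i>0 .
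\]
If some conservative class is downstream of an accessible critical class, then $W_1(p_t,\pi_n)=\infty$ for all $t$. Otherwise $W_1(p_t,\pi_n)\asymp t^{d-1}$.
\end{theorem}
\begin{proof}See Section~\ref{sec:p3}.\end{proof}

\begin{remark}
If $\lambda_{\max}=0$ and (C1), (C2) hold, all means are bounded. By Lemma~\ref{lem:mean} below, no path then meets two classes with $\lambda_C=0$. Hence (T) holds and $d(n)\le1$ for every $n$. The non-exponential convergence in \cite[Theorem~8]{WKJ} therefore always satisfies $\|p_t-\pi_n\|_{\TV}\sim\kappa/t$.
\end{remark}

\begin{example}
Take the reactions $S_i\to2S_i$, $S_i\to\varnothing$ and $S_i\to S_i+S_{i+1}$ for $i=1,\dots,d$, all with rate constant one. The species $S_{d+1}$ never reacts. Condition (C1) fails, so this network is in the divergent regime of \cite{WKJ}. Nevertheless (T) holds, and $c_1=\dots=c_d=1$. If $n_1>0$, then $\|p_t-\pi_n\|_{\TV}\sim n_1t^{-2^{1-d}}$, and $\pi_n$ has infinite mean.
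\end{example}

\subsection{Exponential convergence}
Assume (T) and $d(n)=0$, and discard the species that are not accessible from $n$. An \emph{exponential polynomial} is a finite sum $\sum_{\mu,j} t^je^{-\mu t}a_{\mu,j}$ with $\mu\in\mathbb C$. The \emph{rate} of a nonzero term is $\re\mu$. The moments of $X_t$ solve closed linear equations, so each
\[
\phi_\alpha(t)=\Eb_nX_t^\alpha-\sum_xx^\alpha\pi_n(x),\qquad\alpha\in\mathbb N^N,
\]
is an exponential polynomial; here $x^\alpha$ denotes a monomial. Let $\lambda(n)$ be the smallest rate that occurs in any $\phi_\alpha$. Let $\lambda_{\rm gap}$ be the smallest value of $|\re\mu|$ over the nonzero eigenvalues $\mu$ of $A$.

Let $U$ be the union of the classes that are upstream of a conservative class. By (T), these classes are subcritical. Put $\rho_U=\min_{C\subseteq U}|\lambda_C|$, with $\rho_U=\infty$ if $U=\varnothing$. Let $\Gamma$ be the set of nonempty finite sums, with repetitions allowed, of the numbers $|\re\mu|$, where $\mu\ne0$ is an eigenvalue of a block $M_C$ with $C\not\subseteq U$. We call $n$ \emph{resonant} if $\lambda(n)=\rho_U\in\Gamma$.

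\begin{theorem}\label{thm:exp}
Assume (T) and $d(n)=0$, and suppose that $n$ is not absorbing. Then $\lambda=\lambda(n)$ satisfies
\[
\lambda_{\rm gap}\le\lambda\le\min\Bigl\{\rho_U,\ 2\max_{\mu\in\sigma(A)}|\re\mu|\Bigr\}.
\]
If $\lambda<\rho_U$, let $m$ be the highest power of $t$ in a term of rate $\lambda$ of any $\phi_\alpha$. If $\lambda=\rho_U$, let $m+1$ be the size of the largest Jordan block of $M_U$ at $-\rho_U$. Then $m<\infty$, and the following hold.
\begin{itemize}
\item[(i)] There is $m'<\infty$ such that, for large $t$,
\[
c\,t^me^{-\lambda t}\le\|p_t-\pi_n\|_{\TV}\le W_1(p_t,\pi_n)\le Kt^{m'}e^{-\lambda t}.
\]
\item[(ii)] If $n$ is not resonant, then $\|p_t-\pi_n\|_{\TV}\asymp W_1(p_t,\pi_n)\asymp t^me^{-\lambda t}$.
\item[(iii)] If $\lambda_{\max}<0$, then $n$ is not resonant, and $\lambda$ and $m$ are attained by a moment of order $|\alpha|\le\lambda/\lambda_{\rm gap}$.
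\end{itemize}
\end{theorem}
\begin{proof}See Section~\ref{sec:p4}.\end{proof}

The rate can be invisible in the means and covariances.

\begin{example}
Take $\varnothing\xrightarrow{140}S_1\xrightarrow{1}\varnothing$ and $S_2\xrightarrow{4}10S_1$, started from $(n_1,n_2)=(20,9)$. With $y=(s-1)e^{-t}$, we have, locally uniformly in $s\in\mathbb C$,
\begin{align*}
\Eb s^{X_t^1}&=e^{140(s-1)-140y}(1+y)^{20}\Bigl(1+\tfrac{40}3y+90y^2+480y^3+O(te^{-4t})\Bigr)^9\\
&=e^{140(s-1)}\Bigl(1+\tfrac{5740}9y^3+O(te^{-4t})\Bigr).
\end{align*}
Moments involving $X_t^2$ are $O(e^{-4t})$. Thus both distances are of order $e^{-3t}$. Yet the eigenvalues of $A$ are $-1$ and $-4$, and all moments of order at most two converge at rate at least $4$.
\end{example}

The next example shows that resonance must be excluded in part (ii).

\begin{example}\label{ex:res}
Take $S_1\xrightarrow{1}S_1+S_2$, $S_1\xrightarrow{2}\varnothing$ and $S_2\xrightarrow{1}S_3\xrightarrow{1}S_2$, started from one molecule of $S_1$. Here $\rho_U=2\in\Gamma$. We claim that
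\[
\|p_t-\pi_n\|_{\TV}\asymp\sqrt t\,e^{-2t},\qquad W_1(p_t,\pi_n)\ge te^{-2t}.
\]
The second bound follows from $\Eb(X_t^2-X_t^3)=te^{-2t}$ and the symmetry of $\pi_n$.

For the first, let $\zeta$ be the time at which $S_1$ disappears. Given $\zeta\le t$, the counts $X_t^2,X_t^3$ are independent Poisson variables with means $(\zeta\pm\sigma)/2$, where $\sigma=e^{-2t}(e^{2\zeta}-1)/2\le1/2$. The law $\pi_n$ is the mixture over $\zeta$ of the same laws with $\sigma=0$. Poisson laws with means $a,a'$ are within $|\sqrt a-\sqrt{a'}|$ in total variation. So the distance is at most
\[
e^{-2t}+K\,\Eb[\sigma\zeta^{-1/2};\zeta\le t]\asymp\sqrt t\,e^{-2t}.
\]
Conversely, given $\zeta\le t$, write $X_t^2=Y+Y'$. Here $Y'$ is Poisson with mean $\sigma$, $Y$ has the law of $X_t^3$, and all three are independent. The conditional mean of $\operatorname{sgn}(X_t^2-X_t^3)$ is at least $\Pb(Y'\ge1)\Pb(Y=X_t^3)$, which is at least $c\sigma\zeta^{-1/2}$ for $\zeta\ge1$. The test function $\one_{\{x_1=0\}}\operatorname{sgn}(x_2-x_3)$ has mean zero under $\pi_n$, and gives the matching lower bound.
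\end{example}

\subsection{Long-time behavior in the divergent regimes}
When (T) fails, the rates above still describe the part of the process that reaches equilibrium. This follows from the Harris--Sevastyanov transformation \cite{AN}.

\begin{corollary}
Let $h=h(\xi)$ with $\xi_Z=\one_{\{\theta_Z=0\}}$. Then $\pi_n(E)=h^n$. Suppose $h^n>0$, and condition on entering a positive recurrent class. The conditioned process is the linear network with species $\{i:h_i>0\}$ and rate constants $k_{ij}h^{\nu_{ij}}/h_i$. It satisfies (T), so Theorems~\ref{thm:poly} and~\ref{thm:exp} apply to it.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:limit}(i), the conditioning event has probability $h^x$ from state $x$. The Doob transform by this harmonic function multiplies the rate of each reaction by $h^{\nu_{ij}}/h_i$. The conditioned laws converge pointwise to the probability measure $\pi_n/h^n$, so they are tight. Theorem~\ref{thm:limit}(ii) gives (T).
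\end{proof}

\subsection{Summary of main results}
Table~\ref{tab} lists the possibilities for a non-absorbing initial state.
\begin{table}[htb]
\centering\small
\begin{tabular}{llll}
\toprule
Regime & Total variation distance & $W_1$ distance & Reference\\
\midrule
(T), $d=0$, not resonant & $\asymp t^me^{-\lambda t}$ & $\asymp t^me^{-\lambda t}$ & Theorem~\ref{thm:exp}\\
(T), $d=0$, resonant & $t^{O(1)}e^{-\lambda t}$ & $t^{O(1)}e^{-\lambda t}$ & Theorem~\ref{thm:exp}\\
(T), $d\ge1$ & $\sim\kappa t^{-2^{1-d}}$ & $\asymp t^{d-1}$ or infinite & Theorem~\ref{thm:poly}\\
(T) fails & no limit; mass $1-h^n>0$ is lost & no limit & Theorem~\ref{thm:limit}\\
\bottomrule
\end{tabular}
\caption{Long-time behavior of an arbitrary stochastic linear reaction network.}\label{tab}
\end{table}

\section{Proof of Theorem~\ref{thm:states}}\label{sec:p1}
We begin with survival probabilities. Suppose we keep a union of classes and delete all other species from the products. This gives a linear network with the same $M_C$ and $\beta_C$ on the retained classes. We apply the next lemma to such subnetworks. Depths and the constants $c_i$ are unchanged if every species of positive depth that can be reached from the retained set is retained.

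\begin{lemma}\label{lem:q}
Consider a network without $S_0$ whose classes are all critical or subcritical, and let $q_i(t)=\Pb_i(X_t\ne0)$. Then
\[
q_i(t)=\begin{cases}O(e^{-\eta t}),&d_i=0,\\ c_it^{-1}+O(t^{-2}\log t),&d_i=1,\\ (c_i+o(1))\,t^{-2^{1-d_i}},&d_i\ge2.\end{cases}
\]
In particular, every family is almost surely finite.
\end{lemma}
\begin{proof}
For $d_i=0$, use $q_i\le\Eb_i|X_t|$. Now let $C$ have depth $d\ge1$, and assume the result downstream of $C$. By \eqref{eq:back},
\[
\dot q_C=M_Cq_C+f-\Psi,\qquad f_i=\sum_{\ell\notin C}M_{i\ell}q_\ell,\qquad \Psi_i=\sum_jk_{ij}\bigl[\nu_{ij}\cdot q-1+(\one-q)^{\nu_{ij}}\bigr].
\]
Here $0\le\Psi_i\le K(|q_C|^2+|f|^2)$. Put $\gamma=2^{1-d}$.

Suppose that $C$ is subcritical. Then $f=(f^{(d)}+o(1))t^{-\gamma}$, with error $O(t^{-2}\log t)$ if $d=1$. Duhamel's formula and $\Psi\ge0$ give $q_C=O(t^{-\gamma})$, so $\Psi=O(t^{-2\gamma})$. A second application of the formula gives the claim, since $\int_0^\infty e^{rM_C}\dd r=(-M_C)^{-1}$.

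Suppose that $C$ is critical. The function $q_C$ is nonincreasing, and its limit solves $M_Cq_C=\Psi$ with $q=0$ downstream. Multiplying by $v$ gives $\Psi=0$, so the limit is a multiple of $u$. A positive multiple would make $\Psi\ne0$, because some reaction has two products in $C$. Hence $q_C\to0$.

Let $y=v\cdot q_C>0$, so that $\dot y=v\cdot f-v\cdot\Psi$. Since $\dot y\le0$, we have $c|f|\le K(y^2+|f|^2)$. As $f\to0$, this gives $|f|\le Ky^2$, and then $|\dot y|\le Ky^2$. Thus $1/y$ is Lipschitz, and $y(r)\le K(1+t-r)y(t)$ for $r\le t$.

The vector $z=q_C-yu$ is orthogonal to $v$ and solves $\dot z=M_Cz+O(y^2)$. On $v^\perp$ the matrix $e^{tM_C}$ decays exponentially, so $z=O(y^2)$. Expanding $\Psi$ to second order now yields
\[
\dot y=v\cdot f-\beta_Cy^2+O(y^3).
\]
If $d=1$, then $f$ is exponentially small while $y\ge c/(1+t)$. Hence $(1/y)'=\beta_C+O(y)$. This gives first $y\sim1/(\beta_Ct)$, and then $1/y=\beta_Ct+O(\log t)$.

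If $d\ge2$, put $a=v\cdot f^{(d-1)}>0$ and $w=t^\gamma y$. Since $v\cdot f\sim at^{-2\gamma}$ and $\gamma\le1/2$,
\[
\dot w=t^{-\gamma}\bigl[a-\beta_Cw^2+o(1)(1+w^2)\bigr].
\]
The function $t^{-\gamma}$ is not integrable at infinity, so $w\to\sqrt{a/\beta_C}$. In both cases $q_C=yu+O(y^2)$ gives \eqref{eq:c}.
\end{proof}

\begin{lemma}\label{lem:G}
Let $Z$ be tame. For $i\in Z$, let $G_i(t)$ be the probability under $\Pb_i$ that no molecule outside $Z$ is present at time $t$. If $d_Z\le1$, then $G_i(t)\asymp t^{-\theta_Z}$. If $d_Z\ge2$, then $G_i(t)\le e^{-c\sqrt t}$ for large $t$.
\end{lemma}
\begin{proof}
Let $q$ be as in Lemma~\ref{lem:q} for the species downstream of $Z$. Put $\gamma=2^{1-d_Z}$, so that $q=O(t^{-\gamma})$. Write $\nu_{ij}=e_{\chi_{ij}}+\nu'_{ij}$, where $\chi_{ij}\in Z$ and $\nu'_{ij}$ is supported downstream. The backward equation reads
\[
\dot G=(M_Z-B(t))G,\qquad B_{i\ell}(t)=\sum_{j:\chi_{ij}=\ell}k_{ij}\bigl[1-(\one-q(t))^{\nu'_{ij}}\bigr].
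\]
Put $g=v\cdot G>0$. Then $|\dot g|\le K(1+t)^{-\gamma}g$. Hence, for every $\varepsilon>0$, we have $g(r)\le K_\varepsilon e^{\varepsilon(t-r)}g(t)$ for $r\le t$. The vector $z=G-g\one\in v^\perp$ solves $\dot z=M_Zz+O((1+t)^{-\gamma}g)$, so $z=O(t^{-\gamma}g)$. Therefore $G_i\sim g$, and
\[
\frac{\dot g}{g}=-\sum_{i\in Z}v_i\sum_{\ell\notin Z}M_{i\ell}q_\ell(t)+O(t^{-2\gamma}).
\]
If $d_Z=0$, the right side is integrable. If $d_Z=1$, it equals $-\theta_Z/t+O(t^{-2}\log t)$. If $d_Z\ge2$, it is at most $-ct^{-1/2}$ for large $t$. Integration finishes the proof.
\end{proof}

We need one estimate for a supercritical class $C$. For small $\varepsilon>0$, the generator applied to $e^{-\varepsilon u\cdot x_C}$ is at most
\[
e^{-\varepsilon u\cdot x_C}\sum_{i\in C}x_i(-\varepsilon\lambda_Cu_i+K\varepsilon^2)\le0,
\]
because reactions with reactant outside $C$ can only decrease this function. The maximal inequality for supermartingales gives
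\begin{equation}\label{eq:super}
\Pb_y\bigl(u\cdot X_t|_C\le a\text{ for some }t\bigr)<1\qquad\text{whenever }u\cdot y_C>a .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
Let $x$ be recurrent. We draw three consequences.

First, no supercritical class $C$ is accessible from $x$. Otherwise $\Eb_x[u\cdot X_t|_C]\to\infty$, so $x$ leads to some $y$ with $u\cdot y_C>u\cdot x_C$. By \eqref{eq:super}, the return from $y$ to $x$ is not certain.

Second, no conservative class is downstream of an occupied class. Otherwise its count could increase, and it can never decrease.

Third, $x\in\B_{L(x)}$. Otherwise, moving upstream, we find an occupied non-conservative class with no occupied class upstream of it. It receives no input, so it becomes empty forever by Lemma~\ref{lem:q}.

It therefore suffices to study the sets $\B_L$ for which every $Z$ with $L_Z>0$ is tame. This includes all $L$ with $\Theta(L)<\infty$. Such a set is closed. Let $H_L\subseteq\B_L$ be the finite set of its states that contain only conservative molecules.

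By Lemma~\ref{lem:q}, any chosen non-conservative molecule and its descendants can be removed by finitely many reactions involving no other molecule. Conservative molecules can move freely within their classes, and the by-products can then be removed. So every state of $\B_L$ leads to every state of $H_L$. Conversely, start in $H_L$ and fix $x\in\B_L$. Produce the required non-conservative molecules one at a time, along paths from occupied conservative classes, and set them aside. Then move the conservative molecules into position and remove the surplus. This reaches $x$, so $\B_L$ is irreducible.

For $x'\in H_L$, independence gives $p_t(x',H_L)=G(t)^{x'}$. For $x,y\in\B_L$, the Chapman--Kolmogorov equation gives
\[
p_1(x,x')\,p_{t-2}(x',H_L)\min_{y'\in H_L}p_1(y',y)\le p_t(x,y)\le\frac{p_{t+2}(x',H_L)}{p_1(x',x)\,p_1(y,H_L)} .
\]
By Lemma~\ref{lem:G}, $p_t(x,y)\asymp t^{-\Theta(L)}$ if $\Theta(L)<\infty$, and $p_t(x,y)=O(e^{-c\sqrt t})$ otherwise. The criteria recalled in Section~\ref{sec:model} complete the proof.
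\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:p2}
Call a molecule \emph{free} if it is non-conservative and has no conservative ancestor. Let $\mathcal F$ be the event that only finitely many free molecules ever appear. Let $L^\infty$ count, class by class, the conservative molecules that are present initially or are offspring of free molecules.

Iterate the map $h_i\mapsto\sum_jk_{ij}h^{\nu_{ij}}/\sum_jk_{ij}$ on the non-conservative coordinates, starting from zero and keeping $h_i=\xi_Z$ on each conservative class. The $r$th iterate is the expectation of $\xi^{L^\infty}$ under $\Pb_i$, restricted to the event that there are at most $r$ generations of free molecules. By monotonicity, the iterates increase to the minimal solution of \eqref{eq:h}. Hence
\[
h(\xi)^n=\Eb_n[\xi^{L^\infty};\mathcal F],\qquad w_n(L)=\Pb_n(\mathcal F,\ L^\infty=L).
\]

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
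(i) Let $\Theta(L)<\infty$. On $\mathcal F\cap\{L^\infty=L\}$, all occupied conservative classes are tame. The process is therefore in $\B_L$ once the last free molecule has reacted.

Conversely, suppose that the process enters $\B_L$. The non-conservative molecules then present lie downstream of tame classes. Their families are finite and contain no conservative molecules, so $\mathcal F$ holds. Every conservative class occupied earlier is still occupied, hence is tame and has fed no other conservative class. So $L^\infty=L$, and the entrance probability is $w_n(L)$.

Almost surely, $|X_t|\to\infty$ exactly when the process never enters a recurrent class. Both formulas in (i) now follow from Theorem~\ref{thm:states}.

(ii) By (i) and Scheff\'e's lemma, tightness and convergence in total variation are each equivalent to $\pi_n(E)=1$. Under (T), Lemma~\ref{lem:q} applied to the free molecules gives $\Pb_n(\mathcal F)=1$. Also $\Theta(L^\infty)=0$, so $\pi_n(E)=1$.

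Suppose that (T) fails. If a conservative class with $\theta_Z>0$ is accessible, then with positive probability it becomes and stays occupied. If a supercritical class is accessible, the same is true by \eqref{eq:super} with $a=0$. Positive recurrent classes are closed, and their states occupy no class of either kind. Hence $\pi_n(E)<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}\label{sec:p3}
For $\delta\ge0$, let $\mathfrak A_\delta$ be the space of complex measures on $\mathbb N^{N+1}$ with
\[
\|a\|_\delta=\sum_xe^{\delta|x|}|a(x)|<\infty .
\]
It is a commutative Banach algebra under convolution. Its unit $1$ is the point mass at the zero vector.

\begin{lemma}\label{lem:zero}
Assume (T). There are $\delta_0,\rho>0$ and probability measures $\Pi_i$ such that, for every accessible species $i$ of depth zero,
\[
\|F_i(t)-\Pi_i\|_\delta\le Ke^{-\rho t},\qquad \|\Pi_i\|_\delta\le1+K\delta,\qquad 0\le\delta\le\delta_0 .
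\]
If no path leads from $i$ to a conservative class and $i$ is not conservative, then $\Pi_i=1$.
\end{lemma}
\begin{proof}
Split these species into the conservative ones, the set $U$ upstream of conservative classes, and the remainder $D$. The blocks $M_U$ and $M_D$ have all eigenvalues in the open left half-plane. No arrow leaves $D$, and arrows leaving a conservative class end in $D$.

We first bound exponential moments. Let $g$ solve the real system $\dot g_i=\sum_jk_{ij}(g^{\nu_{ij}}-g_i)$ with $g(0)=e^\delta\one$ and $\delta$ small. Linearized stability gives $|g_D-\one|\le K\delta e^{-\eta t}$. On a conservative class, $\dot g_Z=(M_Z+O(\delta e^{-\eta t}))g_Z$. Since $e^{tM_Z}$ is stochastic, Gronwall's inequality gives $|g_Z-\one|\le K\delta$. As long as $|g_U-\one|\le1$,
\[
\dot g_U=M_U(g_U-\one)+O(\delta+|g_U-\one|^2).
\]
Hence $|g_U-\one|\le K\delta$ for all $t$. The process $g(t-r)^{X_r}$, $0\le r\le t$, is a non-negative local martingale. Therefore
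\begin{equation}\label{eq:expmom}
\|F_i(t)\|_\delta\le g_i(t)\le1+K\delta .
\end{equation}
The integrated form of \eqref{eq:back} now shows that $F$ is continuously differentiable in $\mathfrak A_\delta$ and solves \eqref{eq:back} there.

We next prove convergence in $\|\cdot\|_0$. For $i\in D$, we have $\|F_i-1\|_0\le2\Eb_i|X_t|=O(e^{-\eta t})$. On a conservative class this gives $\dot F_Z=M_ZF_Z+O(e^{-\eta t})$. So $v\cdot F_Z$ converges exponentially fast, and $F_Z-(v\cdot F_Z)\one$ decays exponentially fast. Telescoping yields $\|F(t)^x-\Pi^x\|_0\le K|x|e^{-\eta t}$ when $x_U=0$. For $i\in U$, the Markov property at time $t/2$ gives, uniformly in $r\ge0$,
\[
\|F_i(t+r)-F_i(t)\|_0\le2\Pb_i(X_{t/2}|_U\ne0)+Ke^{-\eta t/2}\,\Eb_i|X_{t/2}| .
\]
The right side decays exponentially, so $F_i$ converges exponentially fast as well. Fatou's lemma, \eqref{eq:expmom} and the inequality $\|a\|_\delta^2\le\|a\|_0\|a\|_{2\delta}$ finish the proof.
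\end{proof}

\begin{lemma}\label{lem:mean}
Suppose that no supercritical class can be reached from $i$, and that a path leads from $i$ to $\ell$. Let $r$ be the largest number of classes with $\lambda_C=0$ on such a path. If $r\ge1$, then $(e^{tM})_{i\ell}\asymp t^{r-1}$. If $r=0$, it decays exponentially.
\end{lemma}
\begin{proof}
By Duhamel's formula, $(e^{tM})_{i\ell}$ is a finite sum over chains of classes. Each summand is a time convolution of the matrices $e^{tM_C}$, joined by non-negative off-diagonal blocks. A factor with $\lambda_C=0$ converges to a positive matrix. A factor with $\lambda_C<0$ decays exponentially and has a positive integral. A chain with $k\ge1$ factors of the first kind therefore contributes a term of order $t^{k-1}$, and a chain with none contributes an exponentially small term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $V$ be the set of accessible species of positive depth. By (T), its classes are critical or subcritical. Let $T=\inf\{t:X_t|_V=0\}$. Depth does not increase along arrows, so $V$ remains empty after $T$. With $\gamma=2^{1-d}$, Lemma~\ref{lem:q} gives
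\begin{equation}\label{eq:T}
\Pb_n(T>t)=1-\prod_{i\in V}(1-q_i(t))^{n_i}\sim\kappa t^{-\gamma}.
\end{equation}
By Lemma~\ref{lem:zero} and telescoping, $\|p_t(x,\cdot)-\Pi^x\|_{\TV}\le K|x|e^{-\rho t}$ for every $x$ supported on the accessible species of depth zero. The strong Markov property gives $\pi_n=\Eb_n\Pi^{X_T}$, which is supported on $\{x_V=0\}$.

Write the total variation distance as $\sum_x(p_t(x)-\pi_n(x))_+$. The states with $x_V\ne0$ contribute exactly $\Pb_n(T>t)$. On the other states, use $\pi_n\ge\Eb_n[\Pi^{X_T};T\le t]$. Their contribution is at most
\[
\Eb_n\bigl[\|p_{t-T}(X_T,\cdot)-\Pi^{X_T}\|_{\TV};\,T\le t\bigr]\le\Pb_n(t-\sqrt t<T\le t)+Ke^{-\rho\sqrt t}\,\Eb_n\sup_{s\le t}|X_s| .
\]
The first term is $o(t^{-\gamma})$ by \eqref{eq:T}. Since jumps are bounded,
\[
\Eb_n\sup_{s\le t}|X_s|\le|n|+K\int_0^t\Eb_n|X_s|\dd s,
\]
which grows at most polynomially by Lemma~\ref{lem:mean}. So the second term is also $o(t^{-\gamma})$. This proves the total variation asymptotics.

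Each $\pi_L$ occurring in $\pi_n$ equals $\Pi^x$ for $x\in H_L$, so its mean size lies between $|L|$ and $K|L|$. Also $L(X_t)\uparrow L^\infty$. Hence $\pi_n$ has finite mean if and only if $\sup_t\Eb_n|L(X_t)|<\infty$. By Lemma~\ref{lem:mean} and (T), this fails exactly when a conservative class is downstream of an accessible critical class. In that case $W_1=\infty$, because $p_t$ has finite mean. In the other case,
\[
\Eb_n\sum_{i\in V}X_t^i\le W_1(p_t,\pi_n)\le\Eb_n|X_t|+\sum_x|x|\pi_n(x),
\]
and both bounds are of order $t^{d-1}$ by Lemma~\ref{lem:mean}.
\end{proof}

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:p4}
Throughout this section only accessible species are retained, so Lemma~\ref{lem:zero} applies to all of them. We may assume $\rho<\rho_U$. Put
\[
\epsilon(t)=F(t)-\Pi,\qquad \Delta_t=p_t-\pi_n=(\Pi+\epsilon(t))^n-\Pi^n .
\]

We first record an elementary fact. Let $P\ne0$ be an exponential polynomial with values in a normed space. Let $\lambda$ be its smallest rate, and $m$ the highest power of $t$ at that rate. Then, for some $T_0>0$ and all large $t$,
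\begin{equation}\label{eq:window}
\int_t^{t+T_0}\|P(s)\|\dd s\ge c\,t^me^{-\lambda t}.
\end{equation}
Indeed, $s^{-m}e^{\lambda s}P(s)=\sum_\omega e^{-\mathrm i\omega s}a_\omega+o(1)$ with some $a_{\omega_0}\ne0$. Multiply by $e^{\mathrm i\omega_0s}$ and average over a long window. In particular, the terms of an expansion that are slower than its error are uniquely determined.

For $0<\Lambda\le\infty$, let $\mathcal E_\Lambda$ be the set of continuous functions $f:[0,\infty)\to\mathfrak A_\delta$ with the following property. For every $\Lambda'<\Lambda$, we have $f=P+O(e^{-\Lambda't})$ for an exponential polynomial $P$ with rates in $\Gamma\cup\{0\}$. This set is a module over $\mathfrak A_\delta$.

\begin{lemma}\label{lem:E}
If $f,g\in\mathcal E_\Lambda$, then $\int_0^tf(t-r)g(r)\dd r$ belongs to $\mathcal E_\Lambda$. If moreover $\Lambda\ge\rho$ and $f,g=O(e^{-\rho t})$, then $fg\in\mathcal E_{\Lambda+\rho}$.
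\end{lemma}
\begin{proof}
The convolution of two exponential polynomials is an exponential polynomial with no new exponents. The convolution of a remainder $O(e^{-\Lambda't})$ with another remainder, or with a term of rate at least $\Lambda'$, is $O(t^Ke^{-\Lambda't})$. If $R=O(e^{-\Lambda't})$ and $\re\mu<\Lambda'$, split
\[
\int_0^t(t-r)^je^{-\mu(t-r)}aR(r)\dd r=\int_0^\infty-\int_t^\infty .
\]
The first integral is an exponential polynomial with exponent $\mu$, and the second is $O(e^{-\Lambda't})$. Since $\Lambda'<\Lambda$ is arbitrary, the first claim follows.

For the second, write $f=P_1+R_1$ and $g=P_2+R_2$. Then
\[
fg-P_1P_2=R_1g+P_1R_2=O\bigl(e^{-(\Lambda'+\min\{\rho,\Lambda'\})t}\bigr),
\]
and $\Gamma\cup\{0\}$ is closed under addition.
\end{proof}

Since $F$ converges, $\Pi$ is an equilibrium of \eqref{eq:back}. Hence
\[
\dot\epsilon=J\epsilon+\mathcal N(\epsilon),\qquad J_{i\ell}=\sum_jk_{ij}\bigl(\nu^{ij}_\ell\,\Pi^{\nu_{ij}-e_\ell}-\delta_{i\ell}\bigr),
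\]
where $\mathcal N$ is a polynomial over $\mathfrak A_\delta$ with no constant or linear part.

\begin{lemma}\label{lem:expand}
Let $\rho<\Lambda<\rho_U$. For small $\delta>0$, we have $\|e^{tJ_U}\|_\delta=O(e^{-\Lambda t})$, all components of $\epsilon$ belong to $\mathcal E_\Lambda$, and those outside $U$ belong to $\mathcal E_\infty$. In particular $\Delta\in\mathcal E_\Lambda$. Moreover, the entries of $e^{tJ_U}$ have $\|\cdot\|_0$-norms equal to the entries of $e^{tM_U}$.
\end{lemma}
\begin{proof}
The matrix $J$ is block triangular, with diagonal blocks $J_U$ and $J_C$ for $C\not\subseteq U$. For such a class $C$, the other factors in $\Pi^{\nu_{ij}-e_\ell}$ with $i,\ell\in C$ all come from the set $D$ of Lemma~\ref{lem:zero}, where $\Pi=1$. Thus $J_C=M_C$, and the entries of $e^{tJ_C}$ belong to $\mathcal E_\infty$.

After adding a large multiple of the identity, $J_U$ has non-negative measures as entries. On such measures $\|\cdot\|_\delta$ is additive and multiplicative. So the matrix of norms of the entries of $e^{tJ_U}$ is $e^{tJ_U(\delta)}$, where $J_U(\delta)$ is obtained by replacing each $\Pi_i$ with $\|\Pi_i\|_\delta$. We have $J_U(0)=M_U$, and $J_U(\delta)\to M_U$ as $\delta\to0$. This proves both statements on $e^{tJ_U}$.

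By Duhamel's formula over the blocks and Lemma~\ref{lem:E}, all entries of $e^{tJ}$ belong to $\mathcal E_\Lambda$. Now use
\[
\epsilon(t)=e^{tJ}\epsilon(0)+\int_0^te^{(t-r)J}\mathcal N(\epsilon(r))\dd r .
\]
Lemma~\ref{lem:zero} gives $\epsilon\in\mathcal E_\rho$. If $\epsilon\in\mathcal E_{\Lambda_1}$ with $\Lambda_1\ge\rho$, then $\mathcal N(\epsilon)\in\mathcal E_{\Lambda_1+\rho}$, and so $\epsilon\in\mathcal E_{\min\{\Lambda_1+\rho,\Lambda\}}$. Finitely many steps give $\epsilon\in\mathcal E_\Lambda$. The components outside $U$ solve a closed system that does not contain $J_U$, so for them the iteration continues indefinitely.
\end{proof}

For $a\in\mathfrak A_\delta$ of total mass zero, let $\|a\|_W=\sup|\sum_x\varphi(x)a(x)|$, where $\varphi$ ranges over the real $1$-Lipschitz functions. This is a norm, and
\begin{equation}\label{eq:W}
\|a\|_W\le\delta^{-1}\|a\|_\delta,\qquad\|aa'\|_W\le\|a\|_W\|a'\|_0,\qquad W_1(p_t,\pi_n)=\|\Delta_t\|_W .
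\end{equation}
The second inequality holds because translates of $\varphi$ are $1$-Lipschitz. The last identity is Kantorovich--Rubinstein duality.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\emph{The moments.} The generator preserves the polynomials of degree at most $k$. Modulo lower degree, it acts on those of degree $k$ as differentiation along $\dot x=Ax$. The eigenvalues of this action are sums of $k$ eigenvalues of $A$. By Lemma~\ref{lem:zero}, the moments of $p_t$ converge to those of $\pi_n$. So the $\phi_\alpha$ solve a homogeneous block triangular system and tend to zero. Their rates are positive sums of at most $|\alpha|$ numbers $|\re\mu|$, $\mu\in\sigma(A)$, and these sums form a discrete set.

If $\phi_\alpha(0)=0$ for all $|\alpha|\le2$, then $\pi_n$ is the point mass at $n$, so $n$ is absorbing. Hence $\lambda(n)$ is well defined and lies between $\lambda_{\rm gap}$ and $2\max_{\mu\in\sigma(A)}|\re\mu|$.

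\emph{Case 1.} Suppose that for some $\Lambda'<\Lambda<\rho_U$, the expansion $\Delta_t=P(t)+O(e^{-\Lambda't})$ from Lemma~\ref{lem:expand} has a term of rate less than $\Lambda'$. Let $\lambda$ be the smallest rate of $P$, and $m$ the highest power at that rate. Then $\|\Delta_t\|_\delta=O(t^me^{-\lambda t})$. This bounds $W_1$ by \eqref{eq:W}, and it also bounds every $\phi_\alpha$.

Since $\pi_n$ is stationary, $\|\Delta_t\|_0$ is nonincreasing. By \eqref{eq:window} in the norm $\|\cdot\|_0$,
\[
T_0\|\Delta_t\|_0\ge\int_t^{t+T_0}\|\Delta_s\|_0\dd s\ge c\,t^me^{-\lambda t}.
\]
So both distances are of order $t^me^{-\lambda t}$.

A nonzero element of $\mathfrak A_\delta$ with $\delta>0$ has a nonzero moment, because its Fourier transform is analytic. Applying this to a leading coefficient of $P$, we see that some $\phi_\alpha$ contains a term $t^me^{-\mu t}$ with $\re\mu=\lambda$. Thus $\lambda=\lambda(n)<\rho_U$, and $m$ is as stated in the theorem.

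\emph{Case 2.} Otherwise, for each $\Lambda<\rho_U$ there is $\delta>0$ such that
\begin{equation}\label{eq:fast}
\|\Delta_t\|_\delta=O(e^{-\Lambda t}).
\end{equation}
Hence $\lambda(n)\ge\rho_U$, and in particular $U\ne\varnothing$. Let $m+1$ be the size of the largest Jordan block of $M_U$ at $-\rho_U$, so that $\|e^{tM_U}\|\asymp t^me^{-\rho_Ut}$.

Put $Y_t=\sum_{i\in U}X_t^i$. Every species of $U$ is reached from $n$ along a path in $U$, so $n_U^{\mathsf T}e^{M_U}>0$. It follows that $\Eb_nY_t\asymp t^me^{-\rho_Ut}$. As $\pi_n$ is supported on $\{x_U=0\}$, we get $\lambda(n)=\rho_U$.

By \eqref{eq:back}, the vector $s_i=\Eb_i[Y_t(Y_t-1)]$, $i\in U$, solves $\dot s=M_Us+O(\|e^{tM_U}\|^2)$ with $s(0)=0$. Hence $\Eb_nY_t^2=O(t^me^{-\rho_Ut})$. The Cauchy--Schwarz inequality gives the lower bound
\[
\|\Delta_t\|_{\TV}\ge\Pb_n(Y_t>0)\ge\frac{(\Eb_nY_t)^2}{\Eb_nY_t^2}\ge c\,t^me^{-\rho_Ut}.
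\]

For the upper bound, choose $\Lambda\in(\rho,\rho_U)$ with $\Lambda+\rho>\rho_U$ and $\Gamma\cap[\Lambda,\rho_U)=\varnothing$. Take $\delta$ as in Lemma~\ref{lem:expand}. Write $\dot\epsilon_U=J_U\epsilon_U+f$. The forcing $f$ consists of $\mathcal N(\epsilon)_U$ and of terms linear in the components outside $U$, so $f\in\mathcal E_{\Lambda+\rho}$. Thus $f=P+O(e^{-\Lambda''t})$ with $\Lambda''>\rho_U$, where $P$ has rates at most $\rho_U$. Both $f$ and $\epsilon_U(0)$ have mass zero. By uniqueness of expansions, so do the coefficients of $P$.

We estimate Duhamel's formula for $\epsilon_U$ in $\|\cdot\|_W$, using \eqref{eq:W} and $\|e^{tJ_U}\|_0\le K(1+t)^me^{-\rho_Ut}$. The initial value and the remainder of $f$ contribute $O(t^me^{-\rho_Ut})$. A term $t^je^{-\mu t}a$ of $P$ contributes
\[
\int_0^te^{rJ_U}(t-r)^je^{-\mu(t-r)}a\dd r .
\]
If $\re\mu<\rho_U$, then $\re\mu<\Lambda$, and the integral over $[0,\infty)$ converges in $\mathfrak A_\delta$ to an exponential polynomial with exponent $\mu$. The part over $[t,\infty)$ has $\|\cdot\|_W$-norm at most
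\[
K\int_0^\infty(1+t+s)^me^{-\rho_U(t+s)}s^je^{s\re\mu}\dd s=O(t^me^{-\rho_Ut}).
\]
If $\re\mu=\rho_U$, which requires $\rho_U\in\Gamma$, the contribution is $O(t^{m+j+1}e^{-\rho_Ut})$.

Finally, $\Delta_t$ is the sum of $\sum_{i\in U}n_i\Pi^{n-e_i}\epsilon_i(t)$ and a mass-zero element of $\mathcal E_{\Lambda+\rho}$. Altogether,
\[
\|\Delta_t-P_1(t)\|_W=O(t^{m'}e^{-\rho_Ut}),
\]
where $P_1$ is an exponential polynomial with rates less than $\rho_U$, and $m'=m$ if $\rho_U\notin\Gamma$. By \eqref{eq:fast} and \eqref{eq:window}, $P_1=0$. This proves (i) and (ii).

\emph{The stable case.} If $\lambda_{\max}<0$, the only conservative class is $\{0\}$. So $U=\varnothing$ and we are in Case 1. Fix $\mu$ with $\re\mu=\lambda$ such that $t^me^{-\mu t}$ occurs in some $\phi_\alpha$, and let $k$ be the least order at which it occurs. The moments of order $k$ solve a linear system forced by moments of lower order. That forcing contains $t^je^{-\mu t}$ only for $j<m$. So $-\mu$ is an eigenvalue of the system of order $k$, and hence a sum of $k$ eigenvalues of $A$. This gives $\lambda\ge k\lambda_{\rm gap}$ and proves (iii).
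\end{proof}

\section{Conclusions and discussion}\label{sec:end}
The long-time behavior of a stochastic linear reaction network depends on how its classes of species are ordered. Conservative and critical classes both give zero eigenvalues of $A$, but they act differently. A conservative class feeding a critical one destroys tightness, and the index $\Theta$ then decides between null recurrence and transience. A critical class feeding a conservative or critical one preserves convergence, although the means diverge. Each further critical class on a path halves the exponent of convergence. When the law converges and no critical class is accessible, the exponential rate is that of the slowest polynomial moment.

One quantity is left undetermined. For resonant initial states, Theorem~\ref{thm:exp} gives the exact exponential rate but bounds the prefactor only between two powers of $t$. Example~\ref{ex:res} shows that this prefactor need not be an integer power, and that it can differ between the two distances. We do not know its general form.

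\end{document}
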